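# Weyl's law and the completeness of root functions for arbitrary boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the completeness problem for $n\times n$ Dirac-type systems with summable coefficients and arbitrary two-point boundary conditions. The root functions are complete if and only if the eigenvalues obey Weyl's law, or equivalently, the characteristic determinant has maximal exponential type in both half-planes. Weyl's law also implies completeness for systems with complex diagonal leading coefficient and for scalar equations of any order. We derive necessary and sufficient conditions in terms of the potential for all $2\times2$ systems with constant diagonal leading coefficient, and for all Sturm–Liouville operators with summable potential.

## 1. Introduction

### The problem

Consider on $[0,1]$ the problem
$$y'=(i\lambda B(x)+V(x))y,\qquad Uy:=Cy(0)+Dy(1)=0. \tag{1}$$
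Here $V\in L^1([0,1];\mathbb C^{n\times n})$, $C,D\in\mathbb C^{n\times n}$ and $\operatorname{rank}(C\ D)=n$. The matrix $B=\operatorname{diag}(b_1,\dots,b_n)$ has entries $b_j(x)=\omega_jw_j(x)$, where the $\omega_j$ are unimodular constants, $w_j\in L^1$ and $w_j>0$ a.e. The system is of *Dirac type* if $B$ is real.

Let $\mathcal H=\bigoplus_jL^2(w_j\,dx)$ and $\ell y=(iB)^{-1}(y'-Vy)$. Put $\mathcal D=\{y\in AC:\ell y\in\mathcal H\}$, and let $L$ be the restriction of $\ell$ to $\{y\in\mathcal D:Uy=0\}$. For constant $B$ this is the operator $-iB^{-1}\frac d{dx}+Q$ with $Q=iB^{-1}V$, studied by Malamud and Oridoroga [MO]. We call $L$ *complete* if its root functions span a dense subspace.

Let $\Phi(x,\lambda)$ be the fundamental matrix with $\Phi(0,\lambda)=I$. Put
$$\Delta(\lambda)=\det(C+D\Phi(1,\lambda)),\qquad \beta_j=\int_0^1b_j,\qquad H(\lambda)=\sum_j\max\{0,\operatorname{Re}(i\beta_j\lambda)\}.$$
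Let $\nu(r)$ be the number of eigenvalues in $|\lambda|\le r$, with algebraic multiplicity ($\nu=\infty$ if $\Delta\equiv0$). *Weyl's law* is the relation
$$\nu(r)\sim \sigma r/\pi\quad(r\to\infty),\qquad \sigma=\sum_j|\beta_j| .$$

### Previous results

For constant $B$, completeness was proved in [MO] under weakly regular boundary conditions. For real $B$ these are the *regular* conditions, defined by $\det(CP_\pm+DP_\mp)\ne0$, where $P_\pm$ projects onto the coordinates with $\pm b_j>0$. The same paper showed that for other conditions completeness can depend on the potential.

The strongest general result I know is due to Lunyov and Malamud [LM1, §2]. It gives completeness if
$$|\Delta(\lambda)|\ge c|\lambda|^{-s}e^{H(\lambda)} \tag{2}$$
for large $\lambda$ on three suitable rays. For $2\times2$ systems, sufficient conditions are known in terms of endpoint values of the potential [MO, LM1], its endpoint derivatives [LM2], and asymptotics of its integrals [Mk3]. Criteria are known for certain classes of analytic potentials [AMO, LM2].

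For Sturm–Liouville operators, completeness holds under nondegenerate boundary conditions [Mar, §1.3]. For degenerate ones, Malamud [Mal] proved it when $q\in C^k$ and $q^{(k)}(0)\ne(-1)^kq^{(k)}(1)$. He also showed that symmetry of $q$ near the endpoints destroys it. Makin [Mk1] replaced smoothness by a power asymptotic for the integral of $q(x)-q(1-x)$ near an endpoint.

### New results

**Theorem 1.** *For a Dirac-type problem (1) the following are equivalent.*

- (a) *$L$ is complete.*
- (b) *$L^*$ is complete.*
- (c) *Weyl's law holds.*
- (d) *$\limsup_{t\to+\infty}t^{-1}\log|\Delta(\pm it)|=H(\pm i)$ for both signs.*

*If they fail, the closed span of the root functions has infinite codimension. For fixed $B,C,D$, these properties depend only on $V$ in arbitrarily small neighbourhoods of $0$ and $1$.*

The sufficiency part extends to complex $B$. Put $\tau(\lambda)=\min_j|\operatorname{Re}(i\omega_j\lambda)|$. Call a direction $\zeta$, $|\zeta|=1$, *full* if $\tau(\zeta)>0$ and there are points $\lambda_r=r\zeta+o(r)$, defined for all large real $r$, with
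$$\log|\Delta(\lambda_r)|\ge H(\lambda_r)-o(r).$$

**Theorem 2.** *Let $B$ be complex. If $0$ is interior to the triangle spanned by three full directions, then $L$ and $L^*$ are complete. This is the case whenever Weyl's law holds.*

So the polynomial loss in (2) can be replaced by any subexponential loss.

The next result classifies boundary conditions. Let $n_\pm=\operatorname{rank}P_\pm$.

**Theorem 3.** *Fix a real $B$ and matrices $C,D$.*

1. *If the conditions are regular, $L$ is complete for every $V$.*
2. *If $\min(\operatorname{rank}C,\operatorname{rank}D)<\max(n_+,n_-)$, then $L$ is incomplete for every $V$.*
3. *In all other cases $L$ is complete for a dense $G_\delta$ set of $V\in L^1$, and incomplete for a dense set of $V$.*

For constant $B$, part 1 is the result of [MO].

Now let $n=2$, let $B$ be constant, and let $V=\begin{pmatrix}0&p\\ q&0\end{pmatrix}$. A diagonal gauge transformation always gives this form. Let $a_1,\dots,a_4$ be the columns of $(C\ D)$, and put $J_{jk}=\det(a_j,a_k)$. Write $\tilde p(x)=p(1-x)$. Supports are essential supports, and $*$ is convolution on $(0,\infty)$.

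Extend $p,q$ by zero. Successive approximations solve the equation
$$F(x,s)=p(x+s)-\int_0^sq(x+t)\,\bigl(F(x+t,\cdot)*F(x+t,\cdot)\bigr)(s-t)\,dt \tag{3}$$
(see §6). Put $\mathcal A[p,q]=F(0,\cdot)$, an analogue of Simon's $A$-function [Si], and set
$$A_0=\mathcal A[p,q],\quad A_1=\mathcal A[\tilde q,\tilde p],\quad A_2=\mathcal A[q,p],\quad A_3=\mathcal A[\tilde p,\tilde q].$$

**Theorem 4.**

1. *If $b_1/b_2>0$, then $L$ is complete if and only if $J_{12}J_{34}\neq0$.*
2. *If $b_1/b_2<0$, then $L$ is complete if and only if both of the following hold:*
$$J_{32}\ne0\quad\text{or}\quad 0\in\operatorname{supp}(J_{13}A_0+J_{42}A_1+J_{14}A_0*A_1),\tag{4}$$
$$J_{14}\ne0\quad\text{or}\quad 0\in\operatorname{supp}(J_{42}A_2+J_{13}A_3+J_{32}A_2*A_3).\tag{5}$$
3. *If $b_1/b_2\notin\mathbb R$, then $L$ is incomplete in exactly two situations. The first is $C=0$ or $D=0$. The second is that, for some $j\in\{1,2\}$ and $e\in\{0,1\}$, the boundary conditions imply $y_j(e)=0$, and $V_{j,3-j}=0$ a.e. near $e$.*

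For example, suppose $b_1/b_2$ is not positive. Theorem 4 and Lemma 4 below give:

- The problem $y_1(0)=y_1(1)=0$ is complete if and only if $0,1\in\operatorname{supp}p$.
- The problem $y_1(0)=y_2(1)=0$ is complete if and only if $0\in\operatorname{supp}p$ and $1\in\operatorname{supp}q$.

The first problem, with $p=e^{-1/(x(1-x))}$ and $q=0$, is complete although (2) fails.

Theorem 1 cannot be extended to complex $B$. For $b_1/b_2\notin\mathbb R$ and $V=0$, the conditions $y_1(0)=y_1(1)=y_2(0)$ give a complete problem. The conditions $y_1(0)=y_1(1)$, $y_2(0)=0$ give an incomplete problem with the same spectrum (cf. [MO, §6]).

**Theorem 5.** *Let $L$ be defined in $L^2(0,1)$ by $(-i)^my^{(m)}+\sum_{k<m}q_ky^{(k)}$, with $q_k\in L^1$, and any $m$ independent two-point conditions on $y,\dots,y^{(m-1)}$.*

1. *If $\nu(r^m)\sim r/\pi$, then $L$ and $L^*$ are complete.*
2. *For $Ly=-y''+qy$ with complex $q\in L^1$, completeness of $L$, completeness of $L^*$ and $\nu(r^2)\sim r/\pi$ are equivalent. They fail in exactly two cases. The first is that of Cauchy conditions at one endpoint. The second is that the conditions are equivalent to*
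$$y(0)=\theta y(1),\qquad y'(0)=-\theta y'(1),\qquad\theta\ne0, \tag{6}$$
*and $q(x)=q(1-x)$ a.e. on some interval $(0,\varepsilon)$.*

According to the survey [Mk2, §5.2], Biyarov [Bi] found necessary and sufficient conditions for (6) when $q$ is continuous and $\theta^2\ne1$. I have not seen that paper and claim no priority in that subcase.

### Method

The classical scheme, used in [MO, LM1], estimates the entire function $\langle(L-\lambda)^{-1}f,g\rangle$ on rays, where $g$ is orthogonal to all root functions. We take $f$ to vanish near the endpoints. The boundary conditions then enter this function only through an exponentially small factor, which absorbs any subexponential loss in $\Delta$.

For the converse, we show that completeness forces subexponential growth of the resolvent. A loss of type in $\Delta$ produces exponentially accurate quasimodes, which contradicts this.

Maximal type of a determinant is known to govern completeness for delay equations; see Verduyn Lunel [VL] and the monograph [KV]. We do not use those results.

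## 2. Preliminaries

Throughout, $K$ and $c$ denote positive constants. We use the maximum norm on $\mathbb C^n$ and the induced matrix norm.

### Standard facts

The solutions of $(\ell-\lambda)y=f$ are
$$y(x)=\Phi(x,\lambda)\Bigl(y(0)+\int_0^x\Phi(t,\lambda)^{-1}iB(t)f(t)\,dt\Bigr), \tag{7}$$
and $\|Bf\|_{L^1}\le K\|f\|$. We use the usual consequences of (7) and Gronwall's inequality (cf. [Na, MO]).

- $L$ is closed and densely defined, and $U:\mathcal D\to\mathbb C^n$ is onto.
- $\Delta$ is entire of exponential type. It is bounded on $\mathbb R$ if $B$ is real.
- If $\Delta\not\equiv0$, then $R(\lambda)=(L-\lambda)^{-1}$ is compact, and the eigenvalues are the zeros of $\Delta$, with the same multiplicities. Moreover $\Delta(\lambda)\langle R(\lambda)f,g\rangle$ is entire of exponential type.

We also use three classical results of function theory [AH, Bo, Le].

**(F1)** (Lindelöf, Phragmén–Lindelöf.) An entire quotient of functions of exponential type is of exponential type. An entire function of exponential type is zero if it tends to $0$ on finitely many rays that cut the plane into angles less than $\pi$.

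**(F2)** (Phragmén–Lindelöf, Ahlfors–Heins.) Let $u\not\equiv0$ be bounded and analytic in $\operatorname{Im}\lambda\ge h$. Then $a(u):=-\limsup_{t\to+\infty} t^{-1}\log|u(it)|$ lies in $[0,\infty)$, and
$$|u(\lambda)|\le e^{-a(u)(\operatorname{Im}\lambda-h)}\sup|u|,\qquad \lim_{r\to\infty}\frac{\log|u(ih+re^{i\phi})|}r=-a(u)\sin\phi\quad\text{for a.e. }\phi\in(0,\pi).$$

Set $a(0)=\infty$, and call $u$ *negligible* if $a(u)>0$. By (F2), sums of negligible functions are negligible, and a product is negligible if and only if one of its factors is. We use the same terms in other half-planes.

**(F3)** (Cartwright–Levinson.) Let $u\not\equiv0$ be of exponential type and bounded on $\mathbb R$. Put $h_\pm=\limsup_{t\to+\infty} t^{-1}\log|u(\pm it)|$. Then $u$ has $(h_++h_-)r/\pi+o(r)$ zeros in $|\lambda|\le r$.

### A reference problem

Let $\tau=\tau(\lambda)>0$. Put $x_j=0$ if $\operatorname{Re}(i\omega_j\lambda)<0$, and $x_j=1$ otherwise. Define
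$$\Gamma y=(y_j(x_j))_{j=1}^n,\qquad \delta(x,t)=\frac12\Bigl|\int_t^x\min_jw_j\Bigr|.$$
Then $\delta$ is a continuous metric on $[0,1]$.

**Lemma 1.** *Let $|V|\le v\in L^1$. There is $h>0$, depending only on $v$ and $B$, with the following property. For $\tau(\lambda)\ge h$, $\xi\in\mathbb C^n$ and $k\in L^1$, the problem*
$$y'=(i\lambda B+V)y+k,\qquad \Gamma y=\xi$$
*has a unique solution. It is analytic in $\lambda$, and*
$$|y(x)|\le2\max_je^{-\tau\delta(x,x_j)}|\xi_j|+2\int_0^1e^{-\tau\delta(x,t)}|k(t)|\,dt. \tag{8}$$
*The same holds, with the same $h$, on every subinterval $[0,x_*]$ with $x_*$ in place of $1$.*

*Proof.* Put $e_j(x,t)=\exp(i\lambda\int_t^xb_j)$. The problem is equivalent to
$$y_j(x)=e_j(x,x_j)\xi_j+\int_{x_j}^xe_j(x,t)(Vy+k)_j(t)\,dt. \tag{9}$$
For $t$ between $x_j$ and $x$ we have $|e_j(x,t)|\le e^{-2\tau\delta(x,t)}$. By Dini's theorem,
$$\kappa(\tau):=\max_x\int_0^1e^{-\tau\delta(x,t)}v(t)\,dt\to0\qquad(\tau\to\infty).$$
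Choose $h$ with $\kappa(h)<1/2$.

Fix $s\in[0,1]$ and use the norm $\|y\|_s=\max_xe^{-\tau\delta(s,x)}|y(x)|$. By the triangle inequality for $\delta$, the operator acting on $y$ in (9) has norm at most $\kappa(\tau)$. For the same reason, the remaining terms have norm at most half the right side of (8) at $x=s$. The Neumann series proves the lemma, since $|y(s)|\le\|y\|_s$. ∎

For $\tau\ge h$, let $Y(x,\lambda)$ be the matrix solution of the homogeneous system with $\Gamma Y=I$. Let $R_0(\lambda)f$ solve $(\ell-\lambda)y=f$, $\Gamma y=0$. Put
$$N(\lambda)=UY,\qquad d(\lambda)=\det N(\lambda).$$
By (8), $Y$, $N$, $d$ and the operators $R_0:\mathcal H\to C([0,1];\mathbb C^n)$ are uniformly bounded. The columns of $Y$ satisfy
$$|Y_j(x,\lambda)|\le2e^{-\tau\delta(x,x_j)}. \tag{10}$$
By (9), $Y-\operatorname{diag}(e_j(x,x_j))=O(\kappa(\tau))$. Hence in each component of $\{\tau>0\}$,
$$d(\lambda)\to\det T\qquad(\tau\to\infty), \tag{11}$$
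where the $j$th column of $T$ is that of $C$ if $x_j=0$ and that of $D$ if $x_j=1$.

Where $d\ne0$ we have $Rf=R_0f-YN^{-1}UR_0f$, that is,
$$d\,(Rf-R_0f)=-Y\,(\operatorname{adj}N)\,UR_0f. \tag{12}$$

**Lemma 2.** *Let $S=\{j:x_j=1\}$. For $\tau\ge h$,*
$$\Delta=d\cdot\det\Phi_{SS}(1,\lambda),\qquad \log|\det\Phi_{SS}(1,\lambda)|=H(\lambda)+O(1).$$

*Proof.* The first identity follows from $\Phi=Y\cdot\Gamma\Phi$.

Let $S'$ be the complement of $S$. Apply Lemma 1 on $[0,x]$ to the solution $\Phi\eta$, where $\eta$ is supported in $S$. Its $\Gamma$-data are $\Phi_{SS}(x)\eta$ on $S$ and zero on $S'$. So $\Phi_{SS}(x)$ is invertible, and $M=\Phi_{S'S}\Phi_{SS}^{-1}$ satisfies $|M(x)|\le2$. Now apply Liouville's formula to
$$\Phi_{SS}'=(i\lambda B_{SS}+V_{SS}+V_{SS'}M)\Phi_{SS}.\qquad∎$$

**Lemma 3.** *Let $u,e$ be analytic for large $|\lambda|$ in an open sector containing the direction $\zeta$. Suppose that in this sector $\log|u|\le o(|\lambda|)$ and $|ue|\le Ke^{-c|\lambda|}$. Suppose also that $\log|u(\lambda_r)|\ge-o(r)$ for some points $\lambda_r=r\zeta+o(r)$. Then $e(r\zeta)\to0$.*

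*Proof.* For small fixed $\varepsilon$ and large $r$, the discs
$$\mathbb D_r=\{|\lambda-r\zeta|<\varepsilon r\}\subset\mathbb D_r'=\{|\lambda-\lambda_r|<2\varepsilon r\}$$
lie in the sector. Choose $0\le M_r=o(r)$ such that the subharmonic function $\psi=\log|u|-M_r$ is nonpositive on $\mathbb D_r'$. Its area means satisfy
$$\operatorname{mean}_{\mathbb D_r}\psi\ge4\operatorname{mean}_{\mathbb D'_r}\psi\ge4\psi(\lambda_r)\ge-o(r).$$
Since $\log|e|$ is subharmonic,
$$\log|e(r\zeta)|\le\operatorname{mean}_{\mathbb D_r}\bigl(\log|ue|-\log|u|\bigr)\le-c(1-\varepsilon)r+o(r).\qquad∎$$

## 3. Proof of Theorem 2

The existence of a full direction gives $\Delta\not\equiv0$.

**Claim.** *If $E(\lambda)=\langle R(\lambda)f,g\rangle$ is entire and one of $f,g$ vanishes near both endpoints, then $E\equiv0$.*

Let $\zeta$ be full. In a small sector about $\zeta$ we have $\tau(\lambda)\ge c|\lambda|$. There $E_0=\langle R_0f,g\rangle$ tends to zero, by (8) and dominated convergence.

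If $f$ vanishes near the endpoints, (8) gives $UR_0f=O(e^{-c|\lambda|})$. If $g$ does, (10) gives $Y=O(e^{-c|\lambda|})$ on $\operatorname{supp}g$. In both cases (12) yields
$$d\,(E-E_0)=O(e^{-c|\lambda|}).$$
By Lemma 2, fullness means $\log|d(\lambda_r)|\ge-o(r)$. Lemma 3 now gives $E(r\zeta)\to0$. This holds for all three directions, so $E\equiv0$ by (F1). The claim is proved.

Let $g$ be orthogonal to all root functions of $L$. The principal parts of $R$ have their ranges in the root subspaces, so $E$ is entire for every $f$. By the claim, $E\equiv0$ for a dense set of $f$, and hence for all $f$. Thus $g\perp\operatorname{dom}L$, so $g=0$.

If $f$ is orthogonal to all root functions of $L^*$, then all Riesz projections of $L$ annihilate $f$. So $R(\lambda)f$ is entire. The claim, applied to a dense set of $g$, gives $R(\lambda)f=0$. Hence $f=0$.

Finally, assume Weyl's law and put $\psi=\log|\Delta|-H$. The mean of $H$ over $|\lambda|=r$ is $\sigma r/\pi$, so Jensen's formula gives
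$$\int_0^{2\pi}\psi(re^{i\phi})\,d\phi=o(r).$$
By Lemma 2, $\psi\le K$ where $\tau\ge h$. The rest of the circle has angular measure $O(1/r)$, and there $\psi\le Kr$. Hence $\int|\psi(re^{i\phi})|\,d\phi\le\varepsilon_r^2r$ for some $\varepsilon_r\to0$. So $\psi\ge-\varepsilon_rr$ outside a set of angles of measure at most $\varepsilon_r$. Every direction with $\tau(\zeta)>0$ is therefore full. ∎

## 4. Proof of Theorem 1

Now $\tau=|\operatorname{Im}\lambda|$. Let $a_\pm\in[0,\infty]$ be the numbers $a(d)$ for the half-planes $\pm\operatorname{Im}\lambda\ge h$. By Lemma 2, the upper limits in (d) equal $H(\pm i)-a_\pm$. So (d) says that
$$d\text{ is negligible in neither half-plane.} \tag{13}$$

**The case $\Delta\equiv0$.** Here (c) and (d) fail. Using minors of $C+D\Phi(1,\lambda)$, choose an entire column $\eta(\lambda)\not\equiv0$ in its right kernel and an entire row $\xi(\lambda)\not\equiv0$ in its left kernel. Put $y_\lambda=\Phi\eta(\lambda)$, and define $g_\lambda\in\mathcal H$ by
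$$\langle f,g_\lambda\rangle=\xi(\lambda)D\Phi(1,\lambda)\int_0^1\Phi^{-1}iBf\,dt.$$
Then $Ly_\lambda=\lambda y_\lambda$. By (7), $g_\lambda\perp\operatorname{ran}(L-\lambda)$, so $L^*g_\lambda=\bar\lambda g_\lambda$. If $g_\lambda=0$, then $\xi(\lambda) D=0$, hence $\xi(\lambda) C=0$, and so $\xi(\lambda)=0$.

A root function of $L$ with eigenvalue $\lambda_0$ is orthogonal to $g_\lambda$ for $\lambda\ne\lambda_0$, and by continuity for all $\lambda$. The nonzero $g_\lambda$ are linearly independent, so the codimension is infinite. The family $y_\lambda$ shows in the same way that $L^*$ is incomplete.

In the next three steps $\Delta\not\equiv0$.

**(c)⇔(d), and (c)⇒(a),(b).** Since $H(i)+H(-i)=\sigma$, (F3) gives
$$\nu(r)/r\to(\sigma-a_+-a_-)/\pi .$$
So (c) and (d) are equivalent. They imply (a) and (b) by Theorem 2.

**(a)⇒(d) and (b)⇒(d).** Assume (a) or (b), and suppose that $a=a_+>0$. The lower half-plane is treated in the same way.

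By (12), the function $u(\lambda)=d(\lambda)\langle R(\lambda)f,g\rangle$ is analytic in $\operatorname{Im}\lambda\ge h$ and bounded there by $K\|f\|\|g\|$. Suppose that $f$ is a finite sum of root functions of $L$, or that $g$ is a finite sum of root functions of $L^*$. Then $\langle Rf,g\rangle$ is rational, so $a(u)\ge a$. By (F2),
$$|d(\lambda)\langle R(\lambda)f,g\rangle|\le K\|f\|\|g\|e^{-a(\operatorname{Im}\lambda-h)} .$$
The constant does not depend on $f,g$. By completeness, the inequality holds for all $f,g$. Choose a ray $\lambda=ih+re^{i\phi}$ on which the limit in (F2) holds for $d$. On this ray
$$\|R(\lambda)\|\le e^{o(r)}. \tag{14}$$

On the same ray $|\det N|\le Ke^{-cr}$, so the least singular value of $N$ is exponentially small. Choose $\xi$ with $|\xi|=1$ and $N\xi$ exponentially small, and put $y=Y\xi$. Fix a linear map $Z:\mathbb C^n\to\mathcal D$ with $UZ=I$. Then $y-ZN\xi\in\operatorname{dom}L$ and $(\ell-\lambda)y=0$, so
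$$y=ZN\xi-R(\lambda)(\ell-\lambda)ZN\xi .$$
By (14), $\|y\|$ is exponentially small.

On the other hand, with $\Psi=\Phi(\cdot,0)$ we have $(\Psi^{-1}y)'=i\lambda\Psi^{-1}By$. Therefore
$$1=|\Gamma y|\le\max|y|\le K\bigl(\min|y|+|\lambda|\,\|By\|_{L^1}\bigr)\le K(1+|\lambda|)\|y\|.$$
This is a contradiction.

**Codimension.** The orthogonal complement of the root functions is invariant under $R(\lambda)^*$. If it had finite positive dimension, it would contain an eigenvector $g$ of $L^*$. Then $g=P^*g$ for a Riesz projection $P$ of $L$. But $g\perp\operatorname{ran}P$ gives $P^*g=0$, a contradiction.

**Locality.** Let $V^\circ=V$ near both endpoints, and let $Y^\circ,d^\circ$ correspond to $V^\circ$. The columns of $Y-Y^\circ$ solve the problem of Lemma 1 with $\xi=0$ and $k=(V-V^\circ)Y_j^\circ$. By (8), their endpoint values are $O(e^{-c\tau})$. So $d-d^\circ$ is negligible in both half-planes, and (13) is unchanged. ∎

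## 5. Proof of Theorem 3

We check (13). List the indices with $b_j>0$ first. In the upper half-plane these are the indices with $x_j=0$.

Part 1 follows from (11).

By (10), up to negligible errors, the first $n_+$ columns of $N$ lie in $\operatorname{ran}C$ and the other $n_-$ lie in $\operatorname{ran}D$. So $d$ is negligible if $\operatorname{rank}C<n_+$ or $\operatorname{rank}D<n_-$. In the lower half-plane $n_+$ and $n_-$ change places. This proves part 2.

For part 3, first take $V=0$. Then $d=\det(CP_\pm+DP_\mp)+O(e^{-c\tau})$, so $L$ is incomplete. By locality, $L$ is incomplete for the dense set of $V$ vanishing near the endpoints.

Since $\Delta(it)$ depends continuously on $V\in L^1$, the set
$$\{V:a_+=0\}=\bigcap_{k\ge1}\bigcup_{t>k}\{V:|\Delta(it)|>e^{tH(i)-t/k}\}$$
is a $G_\delta$. By the locality argument it is dense if it is nonempty. The same holds for $a_-$. By symmetry and Baire's theorem, it suffices to find one $V$ with $a_+=0$.

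We have $\operatorname{ran}C+\operatorname{ran}D=\mathbb C^n$, $\operatorname{rank}C\ge n_+$ and $\operatorname{rank}D\ge n_-$. Extending a basis of $\operatorname{ran}C\cap\operatorname{ran}D$, we find a basis of $\mathbb C^n$ consisting of $n_+$ vectors of $\operatorname{ran}C$ and $n_-$ vectors of $\operatorname{ran}D$. Perturb their preimages slightly and perform column operations. This gives matrices $X,X'$ such that the polynomial
$$\Pi(z)=\det\left(C\binom{I}{zX},\ D\binom{zX'}{I}\right)$$
satisfies $\Pi(1)\ne0$.

For $b_j<0<b_k$, put $V_{jk}=-(w_j+w_k)X_{jk}$ on $[0,\frac12]$ and $V_{kj}=(w_j+w_k)X'_{kj}$ on $(\frac12,1]$. Let $V$ be zero otherwise. For $\lambda=it$, any solution $y=(y_+,y_-)$ satisfies
$$(y_--Xy_+/t)_j'=tw_j\,(y_--Xy_+/t)_j\quad\text{on }[0,\tfrac12],$$
$$(y_+-X'y_-/t)_k'=-tw_k\,(y_+-X'y_-/t)_k\quad\text{on }[\tfrac12,1].$$
The columns of $Y$ are bounded. So for them $y_--Xy_+/t$ is exponentially small at $0$, and $y_+-X'y_-/t$ is exponentially small at $1$. Together with (10) this gives $d(it)=\Pi(1/t)+O(e^{-ct})$. Hence $a_+=0$. ∎

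## 6. Proof of Theorem 4

### The determinant

Let $\mathcal L$ be the convolution algebra $L^1((0,\infty),e^{-\gamma s}ds)$. The number $\epsilon=\max_x\|p(x+\cdot)\|_{\mathcal L}$ tends to $0$ as $\gamma\to\infty$. When $4\epsilon\|q\|_{L^1}<1$, the right side of (3) is a contraction of the ball of radius $2\epsilon$ in $C([0,1];\mathcal L)$. This defines $F$.

For $A\in\mathcal L$ put $\hat A(\mu)=\int_0^\infty e^{i\mu s}A(s)\,ds$, where $\operatorname{Im}\mu>\gamma$. It tends to $0$ as $\operatorname{Im}\mu\to\infty$. By the Paley–Wiener theorem, for a constant $J$,
$$J+\hat A\text{ is negligible}\iff J=0\text{ and }0\notin\operatorname{supp}A. \tag{15}$$

**Lemma 4.** *$0\in\operatorname{supp}\mathcal A[p,q]$ if and only if $0\in\operatorname{supp}p$.*

*Proof.* If $p=0$ on $(0,\varepsilon)$, all successive approximations vanish for $x+s<\varepsilon$. Conversely, (3) implies
$$F(x,s)=F(0,x+s)+\int_0^xq(t)\bigl(F(t,\cdot)*F(t,\cdot)\bigr)(x+s-t)\,dt.$$
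Suppose $F(0,\cdot)=0$ on $(0,\varepsilon)$. Then the bounded function $k(x)=\int_0^{\varepsilon-x}|F(x,s)|\,ds$ satisfies $k(x)\le\int_0^x|q|k^2$. By Gronwall's inequality $k=0$, and (3) gives $p=0$ on $(0,\varepsilon)$. ∎

Put $\mu=(b_2-b_1)\lambda$. Transforming (3) shows that $\varrho(x)=-\widehat{F(x,\cdot)}(\mu)$ satisfies
$$\varrho'=-i\mu\varrho+p-q\varrho^2,\qquad\varrho(1)=0.$$
Hence $y_2=\exp\int_0^x(ib_2\lambda+q\varrho)$, $y_1=\varrho y_2$ solves the system, with $y(0)=(-\hat A_0,1)^T$ and $y_1(1)=0$. This fact, and its analogue with the components interchanged, give
$$\Phi_{12}(1)=\hat A_0(\mu)\Phi_{11}(1)\quad(\operatorname{Im}\mu>\gamma),\qquad \Phi_{21}(1)=\hat A_2(-\mu)\Phi_{22}(1)\quad(\operatorname{Im}\mu<-\gamma). \tag{16}$$

Consider the sector $\operatorname{Re}(ib_1\lambda)>0>\operatorname{Re}(ib_2\lambda)$, with $\tau$ large. There the solution just found is $Y_2$, so $Y_2(0)=(-\hat A_0,1)^T$. The substitution $y\mapsto(-y_2(1-x),y_1(1-x))$ replaces $(b_1,b_2,p,q)$ by $(-b_2,-b_1,\tilde q,\tilde p)$. It gives $Y_1(1)=(1,\hat A_1)^T$. By (10), $d=\det(a_3+\hat A_1a_4,\ a_2-\hat A_0a_1)+O(e^{-c\tau})$, that is,
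$$d=\bigl(J_{32}+J_{13}\hat A_0+J_{42}\hat A_1+J_{14}\hat A_0\hat A_1\bigr)(\mu)+O(e^{-c\tau}). \tag{17}$$
Interchanging the components gives, in the opposite sector,
$$d=\bigl(J_{14}+J_{42}\hat A_2+J_{13}\hat A_3+J_{32}\hat A_2\hat A_3\bigr)(-\mu)+O(e^{-c\tau}). \tag{18}$$

### Parts 1 and 2

Rotating $\lambda$ makes $B$ real. Part 1 follows from Theorem 3. Part 2 follows from (13), (15), (17) and (18).

### Part 3

If $C=0$ or $D=0$, there are no eigenvalues. In the second situation, induction along Jordan chains shows that the $j$th component of every root function vanishes on a fixed neighbourhood of $e$. So $L$ is incomplete in both situations. Assume from now on that neither occurs.

*Reduction.* If $J_{12}J_{34}\ne0$ or $J_{14}J_{32}\ne0$, then (11) gives two opposite sectors of full directions, and Theorem 2 applies.

Otherwise the Plücker relation gives $J_{13}J_{42}=0$ as well, so any two nonzero minors share an index. There are two possibilities.

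- All nonzero minors share one index. Then the corresponding boundary value is forced to vanish.
- Three columns are pairwise independent and the fourth is zero.

After interchanging the components or the endpoints if necessary, the conditions become
$$y_1(0)=\eta y_2(0),\qquad\alpha_0y_2(0)+\alpha_1y_1(1)+\alpha_2y_2(1)=0,$$
where either $\eta=0$, or $\alpha_2=0$ and $\eta\alpha_0\alpha_1\ne0$. Our assumption gives $(\alpha_1,\alpha_2)\neq(0,0)$ and the implications
$$\eta=0\Rightarrow0\in\operatorname{supp}p,\qquad \alpha_0=\alpha_2=0\Rightarrow1\in\operatorname{supp}p,\qquad\alpha_0=\alpha_1=0\Rightarrow1\in\operatorname{supp}q.$$

*Case A: $\alpha_0=0$ or $\alpha_1\alpha_2\ne0$.* Then $\eta=0$. The main terms of (17) and (18) are $\hat A_0(\alpha_1+\alpha_2\hat A_1)$ and $\alpha_2+\alpha_1\hat A_3$. By (15) and Lemma 4, neither is negligible. By (F2), almost every direction in the two opposite sectors is full. Theorem 2 applies.

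*Case B: $\alpha_0\ne0$, and $\alpha_j\ne0$ for exactly one $j\in\{1,2\}$.* Put $\varphi=\Phi\,(\eta,1)^T$ and $m(\lambda)=\varphi_j(1,\lambda)$. Then $\Delta=\alpha_0+\alpha_jm$.

Let $z_0=0$, $z_1=ib_1$ and $z_2=ib_2$. Let $\Sigma_k$ be the sector in which $\operatorname{Re}(z_k\lambda)$ is strictly the largest of the three values. The $z_k$ are not collinear, so each $\Sigma_k$ has opening less than $\pi$. On rays in $\Sigma_0$, (8) shows that $\varphi(x,\lambda)\to0$ boundedly for $x>0$. Hence $\Delta\to\alpha_0$ there, and $\Delta\not\equiv0$.

Let $g$ be orthogonal to all root functions. At a zero of $\Delta$ of order $k$, the $\lambda$-derivatives of $\varphi$ of orders less than $k$ are root functions. Hence $G=\langle\varphi,g\rangle/\Delta$ is entire of exponential type. It tends to $0$ on rays in $\Sigma_0$.

Now take a direction $\zeta\in\Sigma_j$. Choose $z$ strictly between $z_1$ and $z_2$ with $0<\operatorname{Re}(z\zeta)<\operatorname{Re}(z_j\zeta)$. Apply Lemmas 1 and 2, in a small sector about $\zeta$, to the system for $e^{-z\lambda x}y$. For that system $x_j=1$ and $x_{3-j}=0$. We obtain
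$$|\Phi_{jj}(1)|\asymp|e^{z_j\lambda}|,\qquad \varphi=m\,W+O(|e^{z\lambda}|),\qquad |W(x)|\le2|e^{-z\lambda(1-x)}|,$$
where $W$ is the solution of the original system with $W_j(1)=1$ and $W_{3-j}(0)=0$. Consequently
$$\Delta e^{-z_j\lambda}\cdot\bigl(G-\alpha_j^{-1}\langle W,g\rangle\bigr)=O(e^{-c|\lambda|}).$$

By (16), $m/\Phi_{jj}(1)$ equals $\eta+\hat A_0(\mu)$ if $j=1$, and $1+\eta\hat A_2(-\mu)$ if $j=2$. These functions are bounded, and by (15) and Lemma 4 they are not negligible. By (F2), Lemma 3 applies with $u=\Delta e^{-z_j\lambda}$ for almost every $\zeta\in\Sigma_j$. Since $\langle W,g\rangle\to0$, we get $G(r\zeta)\to0$ for these $\zeta$.

The adjacent sectors $\Sigma_0$ and $\Sigma_j$ have total opening greater than $\pi$. So $G\equiv0$ by (F1).

We finish as in [MO, Theorem 6.1]. The vector $g$ is orthogonal to $\varphi(\cdot,\lambda)$ and its $\lambda$-derivatives for all $\lambda$. Hence it is orthogonal to all root functions of the problem
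$$y_1(0)=\eta y_2(0),\qquad y_1(1)+y_2(1)=0.$$
This problem is complete: by Case A if $\eta=0$, and because $J_{14}J_{32}\ne0$ if $\eta\ne0$. So $g=0$. ∎

## 7. Proof of Theorem 5

### Part 1

Put $\lambda=\rho^m$ and $\omega_j=e^{2\pi ij/m}$. Define $z=(z_1,\dots,z_m)$ by
$$y^{(k)}=\sum_j(i\rho\omega_j)^kz_j,\qquad0\le k<m.$$
The equation $(-i)^my^{(m)}+\sum q_ky^{(k)}-\lambda y=f$ becomes
$$z_j'=i\rho\omega_jz_j+\frac{i\omega_j}{m\rho^{m-1}}\Bigl(f-\sum_{k<m}q_k\sum_l(i\rho\omega_l)^kz_l\Bigr).$$
This is the system of Lemma 1 with $B=\operatorname{diag}(\omega_j)$ and parameter $\rho$. Its potential depends analytically on $\rho$ and is bounded by $K\sum|q_k|$ for $|\rho|\ge1$. Its inhomogeneous term is bounded by $|f|$. The estimates in Lemmas 1 and 2 use only such bounds.

The boundary conditions become $C(\rho)z(0)+D(\rho)z(1)=0$ with polynomial coefficients. So (12) still holds, with $U$, $N$ and $d$ now polynomially bounded.

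Let $\Delta$ be the characteristic determinant of the fundamental system normalized at $x=0$. The change of variables has determinant $\mathrm{const}\cdot\rho^{m(m-1)/2}$, so
$$\log|\Delta(\rho^m)|=H(\rho)+\log|d(\rho)|+O(\log|\rho|).$$
The functions $\Delta(\rho^m)$ and $\Delta(\rho^m)\langle R(\rho^m)f,g\rangle$ are entire of exponential type in $\rho$. By hypothesis, the first has $(1+o(1))mr/\pi$ zeros in $|\rho|\le r$. This is Weyl's law with $\sigma=m$.

The proof in §3 now applies in the variable $\rho$. Polynomial factors contribute only $O(\log r)$ in the Jensen argument, and Lemma 3 allows them.

### Part 2

Let $c,s$ be the solutions with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. Let $J_{jk}$ be the minors of the boundary matrix, with columns ordered as $y(0),y'(0),y(1),y'(1)$. Then
$$\Delta=J_{12}+J_{34}+J_{13}s(1)+J_{14}s'(1)+J_{32}c(1)+J_{42}c'(1).$$
If one of $J_{42}$, $J_{14}+J_{32}$, $J_{13}$ is nonzero, the conditions are nondegenerate. Then $\nu(r^2)\sim r/\pi$ follows from the classical asymptotics of $\Delta$ [Mar, §1.3], and part 1 applies.

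Otherwise the Plücker relation reads $J_{12}J_{34}=-J_{14}^2$. If $J_{14}=0$, the conditions are Cauchy conditions, and neither $L$ nor $L^*$ has eigenvalues. If $J_{14}\ne0$, they reduce to (6), and up to a constant factor
$$\Delta=1-\theta^2+\theta\,(s'(1)-c(1)).$$

*Suppose $q=\tilde q$ a.e. on $(0,\varepsilon)$.* For a root function $y$, the function $y(x)-\theta y(1-x)$ has zero Cauchy data at $0$. By induction along Jordan chains it vanishes on $(0,\varepsilon)$. So $L$ is incomplete, as observed in [Mal]. The adjoint has the same form, with $\bar q$ and $-1/\bar\theta$, so it is incomplete too. By part 1, the relation $\nu(r^2)\sim r/\pi$ fails.

*Suppose there is no such $\varepsilon$.* As a function of $\rho$, $s'(1)-c(1)$ is even, bounded on $\mathbb R$, and of exponential type at most $1$. If its type is $1$, then (F3) gives $\nu(r^2)\sim r/\pi$, and part 1 finishes the proof. It remains to exclude the bound
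$$s'(1)-c(1)=O(e^{(1-2\varepsilon)|\operatorname{Im}\rho|}),\qquad0<\varepsilon<\tfrac12. \tag{19}$$
We follow Bennewitz's proof [Be] of the local Borg–Marchenko theorem [Si].

Assume (19). Let $c_1,s_1$ be the normalized solutions for the potential $\tilde q$. Reflecting the transfer matrix gives $s_1(1)=s(1)$ and $c_1(1)=s'(1)$. The solutions equal to $1$ at $0$ and to $0$ at $1$ are
$$\psi=c-\frac{c(1)}{s(1)}s=\frac{s_1(1-x)}{s(1)},\qquad\psi_1=c_1-\frac{s'(1)}{s(1)}s_1=\frac{s(1-x)}{s(1)}.$$
Therefore
$$cs_1-sc_1=\psi s_1-s\psi_1-\frac{s'(1)-c(1)}{s(1)}\,ss_1 .$$

On each non-real ray, $s(x)$ and $s_1(x)$ are $O(|\rho|^{-1}e^{x|\operatorname{Im}\rho|})$, and $|s(1)|\asymp|\rho|^{-1}e^{|\operatorname{Im}\rho|}$. By (19), for fixed $x\le\varepsilon$ the right side tends to $0$ on these rays. The left side is entire of exponential type in $\rho$, so it vanishes by (F1).

Fix $\rho$. For small $x>0$ we have $c/s=c_1/s_1$. Differentiating gives $s^{-2}=s_1^{-2}$, so $s=s_1$ near $0$. Hence $q=\tilde q$ a.e. near $0$, contrary to assumption. ∎
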